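# A short proof of the strong large deviation principle for mutually interacting Brownian paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mukherjee proved a strong large deviation principle (LDP) for the product of two Brownian occupation measures, in a compactification of the space of diagonal orbits. We give a short, self-contained proof that includes the construction of the compactification. The upper bound comes from one estimate for one path in a Hilbert norm, proved by convexity and sampling before any quotient is taken. The argument applies to any number of paths. In a supplement we derive the LDP for the intersection measure in $\mathbb R^3$.

## 1. The theorem

Let $W^1,\dots,W^p$ be independent Brownian motions in $\mathbb R^d$ started at $0$, and put
$$L_t^i=\frac1t\int_0^t\delta_{W^i_s}\,ds,\qquad L_t=(L_t^1,\dots,L_t^p).$$
Write $\mathcal P$ for the probability measures on $\mathbb R^d$, and $\tau_z\alpha=\alpha*\delta_z$. For a finite measure $\alpha$, let $I(\alpha)=\frac12\|\nabla\psi\|_2^2$ if $\alpha=\psi^2dx$ with $0\le\psi\in H^1$, and $I(\alpha)=\infty$ otherwise. On a tuple $\alpha=(\alpha^1,\dots,\alpha^p)$, the shift $\tau_z$ acts on all components at once, and $I(\alpha)=\sum_iI(\alpha^i)$.

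A *configuration* is a sequence $\xi=(\alpha_j)_{j\ge1}$ of tuples, possibly zero, with $\sum_j\alpha_j^i(\mathbb R^d)\le1$ for each $i$. Put $I(\xi)=\sum_jI(\alpha_j)$. A single tuple $\mu$ is identified with $(\mu,0,0,\dots)$.

For $k\ge2$, let $\mathcal F_k$ consist of the continuous functions $f(x_1,\dots,x_k)$ on $(\mathbb R^d)^k$ that are invariant under a common shift and tend to $0$ as $\max|x_i-x_l|\to\infty$. For $f\in\mathcal F_k$ and a word $c\in\{1,\dots,p\}^k$, set
$$\Lambda_{f,c}(\xi)=\sum_j\int f\,d\alpha_j^{c_1}\cdots d\alpha_j^{c_k}.$$
Note that $|\Lambda_{f,c}|\le\|f\|_\infty$. We treat two cases at once.

* **(A) Products.** Here $p=2$, and only the words $(1,2,1,2,\dots,1,2)$ are allowed. This is the setting of [M].
* **(B) Tuples.** Here $p\ge1$, and all words are allowed.

Choose a sequence $(f_r,c_r)$ that is dense, in the supremum norm, among the allowed pairs. Define
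$$D(\xi,\xi')=\sum_r\frac{|\Lambda_{f_r,c_r}(\xi)-\Lambda_{f_r,c_r}(\xi')|}{2^r(1+\|f_r\|_\infty)}.$$
Let $\mathcal X$ be the metric space obtained by identifying configurations at distance $0$.

**Theorem 1.**

**(a)** $D(\xi,\xi')=0$ if and only if $\xi$ and $\xi'$ have the same nonzero products $\alpha_j^1\otimes\alpha_j^2$ (case A), or the same nonzero tuples $\alpha_j$ (case B). These are counted with multiplicity, up to order and up to one diagonal shift for each $j$.

**(b)** $\mathcal X$ is compact. The space of diagonal orbits of $\mathcal P^p$, with the quotient weak topology, is a dense subspace. In particular, $\mathcal X$ is its $D$-completion.

**(c)** $L_t$ satisfies the full LDP in $\mathcal X$, with speed $t$ and good rate function
$$J(\xi)=\inf\{I(\xi'):D(\xi,\xi')=0\}.$$
That is, for closed $F$ and open $O$,
$$\limsup_{t\to\infty}\tfrac1t\log\mathbb P(L_t\in F)\le-\inf_FJ,\qquad \liminf_{t\to\infty}\tfrac1t\log\mathbb P(L_t\in O)\ge-\inf_OJ.$$

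Case A is the main theorem of [M], namely Theorem 2.3 together with the compactification Theorem 2.1. There the rate function is written $\sum_j[I(\alpha_j)+I(\beta_j)]$. Since $\alpha\otimes\beta=(s\alpha)\otimes(s^{-1}\beta)$, this sum can depend on the factorization. It must be read as the infimum over admissible factorizations, which is $J$; uniqueness of rate functions leaves no other choice. In the finer space of case B, part (a) gives $J=I$, so the formula holds with no infimum.

## 2. Earlier proofs, and what is new

The case $p=1$ is due to Mukherjee and Varadhan [MV]. Their upper bound has four stages:

1. build test functions from several cut-off bumps;
2. control a supremum over well-separated positions of the bumps by coarse graining;
3. prove a semicontinuity statement for that supremum in $\mathcal X$;
4. remove the cut-offs and optimize to recover the rate function.

Mukherjee [M] treats two paths by decomposing the two measures separately and matching the pieces. He relies on [MV, Proposition 4.4] for the upper bound. For the metric property, which he calls "non-trivial and lengthy", he refers to the argument of [MV, Theorem 3.1].

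The most recent treatment I know is that of Park [P, Proposition 1.5], which generalizes the approach of [MV] to collections of $p$-tuples, as in case B. Random walk versions appear in [EP, EFS].

What is new here is the proof.

* **The upper bound is proved before taking a quotient.** Proposition 2 replaces the four stages above. It involves no bumps, cut-offs, decomposition of measures or dual formula for $I$.
* **Several paths cost nothing extra.** Proposition 2 multiplies over independent paths, so no pieces have to be matched.
* **Two deterministic lemmas do the rest.** Lemmas 5 and 6 give compactness, density and the rate function together. The metric property is one application of Stone–Weierstrass.

No result of the papers above is used. The ingredients have precedents. The sampling step is Maurey's empirical method [Pi]. The spectral bound for Feynman–Kac semigroups is classical; see [W]. Covering combined with convexity is familiar from nonlinear large deviations, for example [CD]. Confinement to a box of polynomial size, followed by a union bound, is also used in [MV]. The greedy selection in Lemma 6 follows Lions [L] and Gérard [G].

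## 3. One path

Let $\Phi_s$ denote the centred Gaussian law with covariance $s\,\mathrm{Id}$, and also its density. Then $I(\Phi_s)=d/(8s)$.

The functional $I$ is shift invariant, $1$-homogeneous and countably subadditive, hence convex. Subadditivity is the Cauchy–Schwarz inequality $|\nabla(\sum\psi_j^2)^{1/2}|^2\le\sum|\nabla\psi_j|^2$, extended to infinite sums by weak compactness in $H^1$.

Let $K(x)=e^{-|x|}$. This is the characteristic function of the Cauchy density $w(\omega)=c_d(1+|\omega|^2)^{-(d+1)/2}$. For a finite signed measure $\sigma$, put
$$\|\sigma\|^2=\iint K(x-y)\,\sigma(dx)\sigma(dy)=\int|\hat\sigma(\omega)|^2w(\omega)\,d\omega.\tag{1}$$
Let $H$ be the real Hilbert space obtained by completion. For tuples, put $\|\sigma\|=\sum_i\|\sigma^i\|$.

We have $\|\mu\|\le1$ on $\mathcal P$, and $\|\delta_x-\delta_y\|^2\le2|x-y|$. By dominated convergence, $\|\Phi_s\|\to0$ as $s\to\infty$, and weak convergence in $\mathcal P$ implies norm convergence.

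In the rest of this section $p=1$. For $m>0$ and $\nu\in H$, define
$$I_m(\nu)=\inf_{\mu\in\mathcal P}\{I(\mu)+m\|\nu-\mu\|\}.$$

**Proposition 2.** For every $m>0$,
$$\limsup_{t\to\infty}\tfrac1t\log\mathbb E\,e^{tI_m(L_t)}\le0.$$

*Proof.* The function $I_m$ is convex and $m$-Lipschitz on $H$. On $\mathcal P$ we have $I_m\le I$. We also have $0\le I_m\le m$ there, as one sees by taking $\mu=\Phi_s$ with $s\to\infty$. Let $t\ge1$ and $B=[-t^2,t^2]^d$.

*Step 1: one tangent plane.* Fix $\nu\in\mathcal P$. By Hahn–Banach there is an $m$-Lipschitz affine function $A_\nu\le I_m$ with $A_\nu(\nu)=I_m(\nu)$. The function $V(x)=A_\nu(\delta_x)$ is continuous, and $|V|\le3m$. Every $\mu\in\mathcal P$ equals $\int\delta_x\,\mu(dx)$ in $H$, so
$$\int V\,d\mu=A_\nu(\mu)\le I(\mu).$$
Thus $\int V\psi^2\le\frac12\|\nabla\psi\|_2^2$ for all $\psi\in H^1$. In other words $\frac12\Delta+V\le0$, so its semigroup contracts $L^2$. The Markov property at time $1$ and the Feynman–Kac formula give
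$$\mathbb E\big[e^{tA_\nu(L_t)};W_t\in B\big]\le e^{3m}\big\langle\Phi_1,e^{(t-1)(\frac12\Delta+V)}1_B\big\rangle_{L^2}\le e^{3m}\|\Phi_1\|_2|B|^{1/2}.\tag{2}$$

*Step 2: polynomially many planes suffice.* Fix $N\in\mathbb N$ and put $\varepsilon=3/\sqrt N$. Let $\mathcal N_t$ be the set of measures $\frac1N\sum_{l=1}^N\delta_{x_l}$ with all $x_l\in B\cap(dN)^{-1}\mathbb Z^d$. Its cardinality is bounded by a polynomial in $t$.

Every $\mu\in\mathcal P$ carried by $B$ lies within $\varepsilon$ of $\mathcal N_t$. Indeed, independent samples $X_l$ from $\mu$ satisfy
$$E\Big\|\mu-\frac1N\sum_{l=1}^N\delta_{X_l}\Big\|^2=\frac{1-\|\mu\|^2}N\le\frac1N,$$
and rounding the samples to the grid costs at most $\sqrt{2/N}$ in norm.

*Step 3: sum over the planes.* If $\|L_t-\nu\|\le\varepsilon$, then $I_m(L_t)\le A_\nu(L_t)+2m\varepsilon$. The path leaves $B$ by time $t$ with probability at most $2d\,e^{-t^3/2}$. Hence (2) gives
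$$\mathbb E\,e^{tI_m(L_t)}\le 2d\,e^{mt-t^3/2}+e^{2m\varepsilon t}\,|\mathcal N_t|\,e^{3m}\|\Phi_1\|_2|B|^{1/2}.$$
The exponential growth rate is at most $2m\varepsilon$. Let $N\to\infty$. ∎

We also need the classical lower bound of Donsker and Varadhan [DV]. We recall its standard proof.

**Lemma 3.** If $U\subset\mathcal P$ is weakly open and $\mu\in U$, then $\liminf\frac1t\log\mathbb P(L_t\in U)\ge-I(\mu)$.

*Proof.* Convolve $\mu$ with a narrow rescaling of the density proportional to $e^{-\sqrt{1+|x|^2}}$. This keeps $\mu$ in $U$ and, by Cauchy–Schwarz, does not increase $I$. So we may assume that $\mu=\psi^2dx$, where $\psi>0$ is smooth and $b=\nabla\log\psi$ is bounded and Lipschitz.

Let $\mathbb Q$ be the law under which $dW=b(W)\,ds+d\beta$, with $\beta$ a Brownian motion. This nondegenerate diffusion has invariant probability $\mu$, so $L_t\to\mu$ weakly $\mathbb Q$-a.s. by the ergodic theorem. By Girsanov's formula,
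$$\frac1t\log\frac{d\mathbb P}{d\mathbb Q}\Big|_{[0,t]}=-\frac1t\int_0^tb(W_s)\cdot d\beta_s-\frac12\int|b|^2dL_t\longrightarrow-I(\mu)$$
in $\mathbb Q$-probability. Since $\mathbb Q(L_t\in U)\to1$, the claim follows. ∎

## 4. The space $\mathcal X$

This section is deterministic.

**Lemma 4 (continuity).** The map from tuples of subprobability measures, with the norm $\|\cdot\|$, to $(\mathcal X,D)$ is uniformly continuous.

*Proof.* It suffices to show that $\Lambda_{f,c}$ is Lipschitz for a dense set of $f\in\mathcal F_k$. By truncation and mollification, we may take $f=h*g^{\otimes k}$. Here $h\in\mathcal F_k$ vanishes when $\max|x_i-x_l|$ is large, and $g\in C_c^\infty$ is an even probability density. Then
$$\Lambda_{f,c}(\mu)=\int h(x)\prod_{l=1}^k(g*\mu^{c_l})(x_l)\,dx.$$
By Fourier inversion, Cauchy–Schwarz and (1), we have $\|g*\sigma\|_\infty\le C_g\|\sigma\|$.

Replace $\mu$ by $\nu$ one factor at a time. In each of the $k$ differences, bound the changed factor by $C_g\|\mu-\nu\|$. Keep one other factor, which has integral at most $1$, and bound the remaining factors by $\|g\|_\infty$. With the kept variable fixed, the integral of $|h|$ over the other variables is a finite constant. Hence $|\Lambda_{f,c}(\mu)-\Lambda_{f,c}(\nu)|\le C\|\mu-\nu\|$. ∎

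Call an array $z_{n,j}\in\mathbb R^d$ *separating* if $|z_{n,j}-z_{n,l}|\to\infty$ as $n\to\infty$ whenever $j\ne l$.

**Lemma 5 (gluing).** Let $\xi=(\alpha_j)$ be a configuration. For every separating array, the tuples $\nu_n=\sum_j\tau_{z_{n,j}}\alpha_j$ satisfy $D(\nu_n,\xi)\to0$. Moreover, there are $\mu_n\in\mathcal P^p$ with $D(\mu_n,\xi)\to0$ and $I(\mu_n)\le I(\xi)+pd/(8n)$.

*Proof.* Expand
$$\Lambda_{f,c}(\nu_n)=\sum_{j_1,\dots,j_k}\int f(x_1+z_{n,j_1},\dots,x_k+z_{n,j_k})\prod_l\alpha_{j_l}^{c_l}(dx_l).$$
The terms with $j_1=\dots=j_k$ add up to $\Lambda_{f,c}(\xi)$. In every other term the integrand tends to $0$ pointwise. The masses of all the product measures add up to at most $1$, so dominated convergence proves the first claim.

For the second claim, take $z_{n,j}=nje_1$ and $\mu_n^i=\nu_n^i+(1-\nu_n^i(\mathbb R^d))\Phi_n$. Then $\|\mu_n-\nu_n\|\to0$, so Lemma 4 applies. The bound on $I(\mu_n)$ is subadditivity. ∎

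**Lemma 6 (extraction).** Every sequence $\mu_n\in\mathcal P^p$ has a subsequence that converges in $D$ to a configuration $\xi=(\alpha_j)$ with $I(\xi)\le\limsup I(\mu_n)$. Along this subsequence, each $\alpha_j$ is a vague limit of shifts of $\mu_n$.

*Proof.* *Selection.* Suppose that a subsequence and centres $z_{n,l}$ for $l<j$ have been chosen. Consider all vague limits of $\tau_{-z_n}\mu_n$, along further subsequences, for which $|z_n-z_{n,l}|\to\infty$ for every $l<j$. Such limits exist by vague compactness. Let $s_j$ be the supremum of their masses, summed over the $p$ components. Choose one such limit $\alpha_j$, possibly zero, with mass at least $s_j/2$. Call its centres $z_{n,j}$, and pass to its subsequence.

Now pass to the diagonal subsequence, setting any undefined centres to $0$. The array is separating, and $\tau_{-z_{n,j}}\mu_n\to\alpha_j$ vaguely for every $j$.

*Mass and energy.* For fixed $l$ and $R$, the open balls $B_R(z_{n,j})$, $j\le l$, are eventually disjoint. Hence $\sum_{j\le l}\alpha_j^i(B_R(0))\le1$. So $\xi$ is a configuration, and $s_j\to0$.

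Suppose that $\limsup I(\mu_n)<\infty$. Let $\psi_n$ be the vector of square roots of the densities of $\mu_n$. Then $\psi_n(\cdot+z_{n,j})$ is bounded in $H^1$. By Rellich's theorem, its only weak limit point is the vector $\chi_j$ of square roots of the densities of $\alpha_j$. The same disjoint balls give
$$\sum_{j\le l}\frac12\int_{B_R(0)}|\nabla\chi_j|^2\le\limsup I(\mu_n).$$
Letting $R,l\to\infty$ bounds $I(\xi)$ as claimed.

*Convergence.* Let $\nu_n=\sum_j\tau_{z_{n,j}}\alpha_j$. By Lemmas 4 and 5, it suffices to show that $\|\mu_n-\nu_n\|\to0$. By (1),
$$\|\mu_n^i-\nu_n^i\|^2\le2\sup_y|K*(\mu_n^i-\nu_n^i)(y)|.$$
So it suffices to show that $K*\mu_n(y_n)-K*\nu_n(y_n)\to0$ for every sequence $y_n$. Every subsequence has a further subsequence of one of the following two kinds.

* For some $j$, $y_n-z_{n,j}$ converges to a point $y$. Then both terms tend to $K*\alpha_j(y)$: the first by vague convergence, the second by dominated convergence.
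* For every $j$, $|y_n-z_{n,j}|\to\infty$. Then every vague limit point of $\tau_{-y_n}\mu_n$ has mass at most $\inf_js_j=0$, so the first term tends to $0$. The second tends to $0$ by dominated convergence. ∎

The last lemma identifies the points of $\mathcal X$. As in Palm theory, we view a configuration from one of its own points.

**Lemma 7 (identification).** Let $S$ be a closed subset of a Euclidean space. Let $\gamma_j$ be measures on $\mathbb R^d\times S$ whose masses have a finite sum, and let shifts act on the first coordinate. The numbers
$$\sum_j\int e^{-|s_0|}\prod_{l=1}^kg_l(x_l-x_0,s_l)\prod_{l=0}^k\gamma_j(dx_l\,ds_l),\qquad k\ge1,\quad g_l\in C_c(\mathbb R^d\times S),\tag{3}$$
determine the nonzero $\gamma_j$, with multiplicity, up to order and shifts.

*Proof.* Let $M$ be the vaguely compact metrizable space of measures of mass at most $R$, where $R$ is large enough for the two families being compared. Define a finite measure on $M\setminus\{0\}$ by
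$$Q=\sum_j\int e^{-|s|}\,\delta_{\tau_{-x}\gamma_j}\,\gamma_j(dx\,ds).$$
The numbers (3) are the $Q$-integrals of the monomials $\gamma\mapsto\prod_{l=1}^k\int g_l\,d\gamma$. By Stone–Weierstrass, these span a dense subspace of $C_0(M\setminus\{0\})$. So the numbers (3) determine $Q$.

The orbit of any $\gamma\ne0$ is $\sigma$-compact, hence Borel. Its $Q$-measure is $\int e^{-|s|}d\gamma$ times the number of $j$ for which $\gamma_j$ lies in that orbit. ∎

## 5. Proof of Theorem 1

**(a)** The "if" direction is clear. If $D(\xi,\xi')=0$, then all allowed $\Lambda_{f,c}$ agree on $\xi$ and $\xi'$, by density. Apply Lemma 7 as follows.

* In case A, take $S=\mathbb R^d$, and let $\gamma_j$ be the image of $\alpha_j^1\otimes\alpha_j^2$ under $(x,y)\mapsto(x,y-x)$.
* In case B, take $S=\{1,\dots,p\}$ and $\gamma_j=\sum_i\alpha_j^i\otimes\delta_i$.

In both cases, each number (3) is a finite sum of allowed $\Lambda_{f,c}(\xi)$.

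**(b)** Density is Lemma 5. Given any sequence $\xi_n$ in $\mathcal X$, Lemma 5 provides $\mu_n\in\mathcal P^p$ with
$$D(\mu_n,\xi_n)\le1/n,\qquad I(\mu_n)\le J(\xi_n)+1/n.$$
By Lemma 6, a subsequence of $\xi_n$ converges to some $\xi$ with $J(\xi)\le\limsup J(\xi_n)$. Hence $\mathcal X$ is compact, and so is every level set $\{J\le a\}$.

The orbit space of $\mathcal P^p$ maps into $\mathcal X$ injectively by (a), and continuously by Lemma 4. Conversely, suppose that $D(\mu_n,\mu)\to0$ with $\mu_n,\mu\in\mathcal P^p$. Apply Lemma 6 to any subsequence. By (a), some $\alpha_j$ is a shift of $\mu$; in case A, note that a product of mass one forces both factors to have mass one. So along a further subsequence, shifts of $\mu_n$ converge to $\mu$ vaguely, hence weakly. Thus the two topologies agree.

**(c)** *Upper bound.* Let $F$ be closed and $0<a<\inf_FJ$. The compact set $\{J\le a\}$ is at positive distance from $F$. By Lemma 4 there is $\delta>0$ such that, for $\mu,\nu\in\mathcal P^p$,
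$$\nu\in F\ \text{ and }\ I(\mu)\le a\quad\Longrightarrow\quad\|\nu-\mu\|\ge\delta.$$
Take $m=a/\delta$. If $\nu\in F$, then $I(\mu)+m\|\nu-\mu\|\ge a$ for every $\mu\in\mathcal P^p$. This says that $\sum_iI_m(\nu^i)\ge a$. By Markov's inequality, independence and Proposition 2,
$$\mathbb P(L_t\in F)\le e^{-at}\big(\mathbb E\,e^{tI_m(L_t^1)}\big)^p\le e^{-at+o(t)}.$$
Let $a\uparrow\inf_FJ$.

*Lower bound.* Let $O$ be open, and let $\xi$ be any configuration representing a point of $O$. Take $\mu_n$ from Lemma 5. For large $n$ we have $\mu_n\in O$. By Lemma 4, the preimage of $O$ in $\mathcal P^p$ then contains a product of weak neighbourhoods of the $\mu_n^i$. Independence and Lemma 3 give
$$\liminf_{t\to\infty}\tfrac1t\log\mathbb P(L_t\in O)\ge-I(\mu_n)\ge-I(\xi)-pd/(8n).$$
Let $n\to\infty$ and optimize over $\xi$. ∎

## 6. Supplement: the intersection measure

The proof of the main theorem is complete. We add a short derivation of its most singular application, the LDP for the intersection measure [M, Theorem 3.1]. Related results are in [KM], [Mo] and [P, Proposition 1.12]. The other applications in [M] are not revisited.

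Let $d=3$ and $p=2$, and use case B. Fix a probability density $\varphi\in C_c^\infty$, put $\varphi_\varepsilon=\varepsilon^{-3}\varphi(\cdot/\varepsilon)$, and define
$$\ell_{t,\varepsilon}=t^2(\varphi_\varepsilon*L_t^1)(\varphi_\varepsilon*L_t^2)\,dx.$$
The intersection measure $\ell_t$ is the weak limit in probability of $\ell_{t,\varepsilon}$ as $\varepsilon\to0$; see [KM].

Let $\mathcal Y$ be the space of sequences $\zeta=(\gamma_j)$ of measures on $\mathbb R^3$ with finite total mass, modulo order, shifts and zero terms. Put $\Lambda_f(\zeta)=\sum_j\int f\,d\gamma_j^{\otimes k}$, where now $\mathcal F_1$ denotes the constants. With $(f_r)$ dense in $\bigcup_{k\ge1}\mathcal F_k$, define
$$\rho(\zeta,\zeta')=\sum_r2^{-r}\min\{1,|\Lambda_{f_r}(\zeta)-\Lambda_{f_r}(\zeta')|\}.$$
This is a metric by Lemma 7, and the total mass is continuous. Like [P], we use a test-function topology in place of the "product topology" mentioned in [M].

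**Theorem 8.** $t^{-2}\ell_t$ satisfies the LDP in $\mathcal Y$ with good rate function
$$\zeta\mapsto\inf\Big\{\tfrac12\sum_j\big(\|\nabla\psi_j\|_2^2+\|\nabla\phi_j\|_2^2\big):\ \zeta=(\psi_j^2\phi_j^2\,dx)_j,\ \sum_j\|\psi_j\|_2^2\le1,\ \sum_j\|\phi_j\|_2^2\le1\Big\}.$$

*Proof.* We use the approximate contraction principle [DZ, Theorem 4.2.23]. Suppose that continuous maps $\Gamma_\varepsilon:\mathcal X\to\mathcal Y$ converge to a measurable map $\Gamma$, uniformly on each set $\{J\le a\}$. Suppose also that, for every $\delta>0$,
$$\lim_{\varepsilon\to0}\limsup_{t\to\infty}\tfrac1t\log\mathbb P\big(\rho(t^{-2}\ell_t,\Gamma_\varepsilon L_t)>\delta\big)=-\infty.\tag{4}$$
Then $t^{-2}\ell_t$ satisfies the LDP with good rate function $\zeta\mapsto\inf\{J(\xi):\Gamma\xi=\zeta\}$.

*The maps.* Let $\Gamma_\varepsilon\xi=((\varphi_\varepsilon*\alpha_j^1)(\varphi_\varepsilon*\alpha_j^2)\,dx)_j$. This map is continuous, because $\Lambda_f\circ\Gamma_\varepsilon=\Lambda_{\tilde f,(1,2,\dots,1,2)}$ with
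$$\tilde f(x_1,y_1,\dots,x_k,y_k)=\int f(z)\prod_l\varphi_\varepsilon(z_l-x_l)\varphi_\varepsilon(z_l-y_l)\,dz\in\mathcal F_{2k}.$$
If $J(\xi)<\infty$, write $\alpha_j=(\psi_j^2dx,\phi_j^2dx)$ and put $\Gamma\xi=(\psi_j^2\phi_j^2\,dx)_j$. Otherwise put $\Gamma\xi=0$.

The Hölder and Sobolev inequalities give $\|\psi^2\|_2\le C\|\psi\|_{H^1}^2$ and
$$\|\tau_z\psi^2-\psi^2\|_2\le2\|\psi\|_6\|\tau_z\psi-\psi\|_3\le C|z|^{1/2}\|\psi\|_{H^1}^2.$$
So on $\{J\le a\}$ the total masses of $\Gamma\xi$ and $\Gamma_\varepsilon\xi$ are at most $C_a$, and
$$\sum_j\|(\Gamma_\varepsilon\xi)_j-(\Gamma\xi)_j\|_{L^1}\le C_a\varepsilon^{1/2}.$$
This gives the uniform convergence, and hence also the measurability of $\Gamma$.

*A moment bound.* We use the standard Fourier moment method; see [C]. Let $k$ be even, and let $u\in C_c^\infty$ be real with $|\hat u|\le2$. Put
$$M_u(x_1,\dots,x_k)=\mathbb E\prod_l(u*tL_t^1)(x_l),\qquad R(\lambda)=(1+|\lambda|^2/2)^{-1}.$$
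Note that $R\in L^2(\mathbb R^3)$. Order the times $s_1<\dots<s_k$, insert $1\le e^{t-s_k}$, and integrate over the increments. This gives
$$|\hat M_u(\omega)|\le e^t\prod_l|\hat u(\omega_l)|\sum_{\pi\in\mathfrak S_k}\prod_lR(\omega_{\pi(l)}+\dots+\omega_{\pi(k)}).$$
In each term, substitute $\lambda_l=\omega_{\pi(l)}+\dots+\omega_{\pi(k)}$, and bound $|\hat u(\omega_{\pi(l)})|$ by $2$ for even $l$. The square integral then factors over the pairs $(\lambda_1,\lambda_2),(\lambda_3,\lambda_4),\dots$. By Plancherel,
$$\|M_u\|_2\le e^tk!\,N(u)^k,\qquad N(u)^4:=4\iint|\hat u(\lambda-\lambda')|^2R(\lambda)^2R(\lambda')^2\,d\lambda\,d\lambda'.$$
For two such kernels $u,v$ and real continuous $g$ with $|g|\le1$, independence and Cauchy–Schwarz yield
$$\mathbb E\Big(\int g\,(u*tL_t^1)(v*tL_t^2)\,dx\Big)^k=\int g^{\otimes k}M_uM_v\le e^{2t}k!^2N(u)^kN(v)^k.\tag{5}$$

*Proof of (4).* The difference $\ell_{t,\varepsilon'}-\ell_{t,\varepsilon}$ is the sum of the two products given by
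$$(u,v)=(\varphi_{\varepsilon'}-\varphi_\varepsilon,\ \varphi_{\varepsilon'})\quad\text{and}\quad(u,v)=(\varphi_\varepsilon,\ \varphi_{\varepsilon'}-\varphi_\varepsilon).$$
Here $N(\varphi_\varepsilon)$ is bounded, and $N(\varphi_{\varepsilon'}-\varphi_\varepsilon)\to0$ as $\varepsilon,\varepsilon'\to0$ by dominated convergence.

Take $t\ge2$ and $k=2\lceil t/2\rceil$, so that $(e^{2t}k!^2)^{1/k}\le4e^2t^2$. Write $\sigma=t^{-2}(\ell_t-\ell_{t,\varepsilon})$. Letting $\varepsilon'\to0$ in (5) and using Fatou's lemma, we get
$$\Big\|\int g\,d\sigma\Big\|_{L^k(\mathbb P)}\le\eta(\varepsilon),\qquad\big\|t^{-2}\ell_t(\mathbb R^3)\big\|_{L^k(\mathbb P)}\le C.$$
Here $\eta(\varepsilon)\to0$, and neither bound depends on $t$ or $g$.

Apply this with $g=1$, $\cos(\omega\cdot x)$ and $\sin(\omega\cdot x)$. By (1) and Jensen's inequality, $Z=\|\sigma\|+|\sigma(\mathbb R^3)|$ has $L^k$ norm at most $3\eta(\varepsilon)$.

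Fix $\delta>0$ and $T>C$. Apply Lemma 4 with $p=1$, rescaled to measures of mass at most $T+1$. It gives $\theta\in(0,1)$ such that $Z\le\theta$ and $t^{-2}\ell_t(\mathbb R^3)\le T$ together imply $\rho(t^{-2}\ell_t,t^{-2}\ell_{t,\varepsilon})\le\delta$. So the probability in (4) is at most
$$(3\eta(\varepsilon)/\theta)^k+(C/T)^k.$$
Take $\frac1t\log$ and let $t\to\infty$, then $\varepsilon\to0$, then $T\to\infty$. ∎

## References

[C] X. Chen, *Random Walk Intersections: Large Deviations and Related Topics*, AMS, 2010.

[CD] N. Cook and A. Dembo, Large deviations of subgraph counts for sparse Erdős–Rényi graphs, *Adv. Math.* 373 (2020).

[DV] M. D. Donsker and S. R. S. Varadhan, Asymptotic evaluation of certain Markov process expectations for large time, I and III, *Comm. Pure Appl. Math.* 28 (1975) and 29 (1976).

[DZ] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.

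[EFS] D. Erhard, T. Franco and J. de Jesus Santana, A strong large deviation principle for the empirical measure of random walks, arXiv:2409.01290.

[EP] D. Erhard and J. Poisat, Strong large deviation principles for pair empirical measures of random walks in the Mukherjee–Varadhan topology, arXiv:2304.00814.

[G] P. Gérard, Description du défaut de compacité de l'injection de Sobolev, *ESAIM Control Optim. Calc. Var.* 3 (1998).

[KM] W. König and C. Mukherjee, Large deviations for Brownian intersection measures, *Comm. Pure Appl. Math.* 66 (2013).

[L] P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, I, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 1 (1984).

[M] C. Mukherjee, Gibbs measures on mutually interacting Brownian paths under singularities, *Comm. Pure Appl. Math.* 70 (2017); arXiv:1510.04663. Numbering follows the version of July 29, 2016.

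[Mo] T. Mori, Large deviation principle for the intersection measure of Brownian motions on unbounded domains, *Ann. Inst. H. Poincaré Probab. Statist.* 59 (2023).

[MV] C. Mukherjee and S. R. S. Varadhan, Brownian occupation measures, compactness and large deviations, *Ann. Probab.* 44 (2016); arXiv:1404.5259.

[P] J. Park, Asymptotics of Brownian occupation measures with unusually large intersections, arXiv:2604.08127 (2026).

[Pi] G. Pisier, Remarques sur un résultat non publié de B. Maurey, *Séminaire d'Analyse Fonctionnelle*, École Polytechnique, 1980–81.

[W] L. Wu, A deviation inequality for non-reversible Markov processes, *Ann. Inst. H. Poincaré Probab. Statist.* 36 (2000).
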